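# Operator roots of the continued transfer function of a 2×2 operator matrix under a weak variation condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_1(z)=A_1-z+V_1(z)$ be the transfer function of a $2\times2$ operator matrix, continued through the continuous spectrum of the entry $A_0$. Then $V_1$ is the Cauchy transform of an operator measure situated at some distance $d$ from $\sigma(A_1)$. Mennicken and Motovilov solved the equation $H_1=A_1+V_1(H_1)$ and factorized $M_1$ when the variation of this measure is less than $d^2/4$. We show that it suffices for the *weak* variation to be less than $d^2/4$. The variation itself may be infinite, and the constant $1/4$ in our theorem is optimal. We deduce basis properties of the resonance root vectors under a uniform gap condition. For disjoint spectra in arbitrary mutual position, we solve the associated Riccati equation whenever $\|B_{01}\|\|B_{10}\|<d^2/4$. This replaces the known bound $d^2/\pi^2$ by the sharp one.

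## 1. Introduction

Consider an operator matrix
$$
\mathbf H=\begin{pmatrix}A_0&B_{01}\\ B_{10}&A_1\end{pmatrix}
$$
in $\mathcal H_0\oplus\mathcal H_1$. The Hilbert spaces are separable, the diagonal entries are self-adjoint and possibly unbounded, and the couplings are bounded. The transfer function of $\mathbf H$ is
$$
M_1(z)=A_1-z+V_1(z),\qquad V_1(z)=B_{10}(z-A_0)^{-1}B_{01}.
$$
Suppose that $\sigma(A_1)$ is partly or wholly embedded in the continuous spectrum of $A_0$, and that $V_1$ can be continued through that spectrum by deforming the path of integration. The continued function has the form $\int K(d\mu)/(z-\mu)$, with an operator measure $K$ situated at a distance $d>0$ from $\sigma(A_1)$. The eigenvalues of $M_1$ in the unphysical sheets are the resonances of $\mathbf H$.

For $B_{10}=B_{01}^*$, R. Mennicken and A. K. Motovilov [1, Theorems 3.1 and 4.1] constructed an operator whose spectrum is that of $M_1$ near $\sigma(A_1)$. It solves the *basic equation*
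$$
H_1=A_1+V_1(H_1). \tag{1.1}
$$
Their condition is
$$
\mathcal V(K):=\sup_{\{\delta_k\}}\sum_k\|K(\delta_k)\|<\frac{d^2}{4}, \tag{1.2}
$$
where $\{\delta_k\}$ runs through finite systems of disjoint Borel sets. The result was extended to unbounded couplings by V. Hardt, R. Mennicken and A. K. Motovilov [2], and to non-self-adjoint couplings by S. Albeverio and A. K. Motovilov [3, 4]. A recent application is [5]. All these works rest on the contraction principle and require a small, possibly weighted, variation.

This requirement is restrictive. Already for $K=B_{01}^*E_0(\cdot)B_{01}$, with $E_0$ the spectral measure of $A_0$, the variation can equal the squared Hilbert–Schmidt norm of $B_{01}$.

Conditions involving only operator norms are known for disjoint spectra, where (1.1) reduces to a Riccati equation. For general couplings and interlacing spectra, the best such condition that we know is $\|B_{01}\|\|B_{10}\|<d^2/\pi^2$ [6, 7]. The constant $1/4$ was available if one spectrum lies in a gap of the other [7], or if one of the two norms is replaced by a variation norm [8]. For self-adjoint $\mathbf H$ with disjoint spectra larger constants are known [9], and we do not improve them.

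Our main result, Theorem 3.1, replaces (1.2) by
$$
\mathcal W(K):=\sup_{\|u\|=\|v\|=1}\ \sup_{\{\delta_k\}}\sum_k|\langle K(\delta_k)u,v\rangle|<\frac{d^2}{4}. \tag{1.3}
$$
We call $\mathcal W(K)$ the *weak variation*; it is also known as the semivariation. It never exceeds $\mathcal V(K)$, and for $K=B_{01}^*E_0(\cdot)B_{01}$ it equals $\|B_{01}\|^2$. The theorem covers all spectral dispositions and all sheets considered in [1]. Unbounded couplings are not treated.

The idea of obtaining an operator root from a factorization in a space of analytic functions goes back to A. S. Markus and V. I. Matsaev [10, 11]. On a circle the relevant projections are orthogonal, so no constant is lost. Here the contour may have infinitely many non-circular components. The new ingredient is a neighborhood of an arbitrary closed set $\sigma\subset\mathbb R$ on whose Smirnov space all difference quotients at points of $\sigma$ are contractions (Lemma 4.2).

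Section 2 describes the hypothesis and Section 3 states the main theorem. Section 4 derives it from a factorization theorem. Sections 5 and 6 treat the Riccati equation and the basis properties, and Section 7 gives examples. Lemma 4.2 is proved in the Appendix.

## 2. The continued transfer function and its weak variation

From now on we write $A,V,M$ for $A_1,V_1,M_1$, and put $\sigma=\sigma(A)$. The open $r$-neighborhood of a set $S\subset\mathbb C$ is $\mathcal O_r(S)$, and $\mathcal O_r=\mathcal O_r(\sigma)$. The letter $C$ denotes various constants.

An *operator measure* is a weakly countably additive Borel measure whose values are bounded operators in $\mathcal H_1$. For bounded Borel functions $\varphi$,
$$
\Big\|\int\varphi\,dK\Big\|\le\mathcal W(K)\sup|\varphi|. \tag{2.1}
$$

**Hypothesis 2.1.** Let $d>0$ and $\sigma=\sigma^-\cup\sigma^+$, where $\operatorname{dist}(\sigma^-,\sigma^+)\ge2d$ and one of the two sets may be empty. For each sign, let $K^\pm$ be an operator measure on a closed set $\Sigma^\pm\subset\{\pm\operatorname{Im}z\ge0\}$ such that
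$$
\operatorname{dist}(\Sigma^\pm,\sigma^\pm)\ge d,\qquad \mathcal W(K^\pm)\le\mathcal W<\infty .
$$
Put $V^\pm(z)=\int K^\pm(d\mu)/(z-\mu)$. On $\mathcal O_d$ define
$$
V=V^\pm\ \text{ in }\mathcal O_d(\sigma^\pm),\qquad M(z)=A-z+V(z).
$$

Let us check that this includes the setting of [1]. There $B_{10}=B_{01}^*$, and the measure $B_{10}E_0(\cdot)B_{01}$ has an analytic density $K'(\mu)$ on disjoint open intervals $\Delta_1,\dots,\Delta_m\subset\sigma(A_0)$. Let $\sigma'$ be the rest of $\sigma(A_0)$. Each $\Delta_k$ is deformed into a contour $\Gamma_k^-$ in the lower half-plane, with mirror image $\Gamma_k^+$. If $\Delta_k$ is unbounded, we require the deformation to be legitimate only for the matrix elements of $K'$.

For $l\in\{+,-\}^m$ put $\Gamma_l=\bigcup_k\Gamma_k^{l_k}$. Let $K_l$ equal $B_{10}E_0(\cdot)B_{01}$ on $\sigma'$ and $K'(\mu)\,d\mu$ on $\Gamma_l$. The continuation to the sheet $l$ is
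$$
V(z,\Gamma_l)=\int\frac{K_l(d\mu)}{z-\mu}.
$$
Since $K'(\bar\mu)=K'(\mu)^*$, neither $\mathcal V(K_l)$ nor $d=\operatorname{dist}(\sigma,\sigma'\cup\Gamma_l)$ depends on $l$.

**Lemma 2.1.** *Let $K^\pm=K_{(\pm,\dots,\pm)}$. Suppose that $d>0$ and $\mathcal W:=\mathcal W(K^-)<\infty$. Then for every $l$ the function $V(\cdot,\Gamma_l)$ satisfies Hypothesis 2.1, and $\mathcal W\le\mathcal V(K_l)$.*

*Proof.* Reflection gives $\mathcal W(K^+)=\mathcal W(K^-)\le\mathcal V(K^-)=\mathcal V(K_l)$.

Let $\sigma^+$ be the part of $\sigma$ lying in the intervals with $l_k=+$, and let $\sigma^-=\sigma\setminus\sigma^+$. A point of $\sigma^+$ and a point of $\sigma^-$ are separated by an end point of some $\Delta_k$, which belongs to $\sigma'$. Hence they are at least $2d$ apart.

If $a\in\sigma\setminus\Delta_k$, the disc $|z-a|<d$ lies outside the region between $\Gamma_k^+$ and $\Gamma_k^-$. In this disc the two contours give the same Cauchy integral. Therefore $V(\cdot,\Gamma_l)=V^\pm$ in $\mathcal O_d(\sigma^\pm)$. $\square$

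We call a union of curves $\gamma$ *regular* if its length inside any disc of radius $\rho$ is at most $C\rho$. For the curves used below this constant is absolute. Summation over dyadic annuli gives
$$
\int_\gamma\frac{|dz|}{|z-\zeta|^2}\le\frac{C}{\operatorname{dist}(\zeta,\gamma)},\qquad
\int_\gamma\frac{|dz|}{(1+|z-\zeta|)^2}\le C. \tag{2.2}
$$

**Lemma 2.2.** *If $\gamma$ is regular and $\operatorname{dist}(\gamma,\Sigma^\pm)\ge\delta>0$, then*
$$
\int_\gamma\big(\|V^\pm(z)u\|^2+\|V^\pm(z)^*u\|^2\big)|dz|\le C\delta^{-1}\mathcal W^2\|u\|^2 .
$$

*Proof.* We use the little Grothendieck theorem [12, §5]: if $S$ is compact and $T$ is a bounded operator from $C(S)$ to a Hilbert space, then there is a probability measure $\nu$ on $S$ such that $\|T\varphi\|^2\le2\|T\|^2\int|\varphi|^2d\nu$.

Take $S=\Sigma^\pm\cup\{\infty\}$ and $T\varphi=(\int\varphi\,dK^\pm)u$. By (2.1),
$$
\|V^\pm(z)u\|^2\le2\mathcal W^2\|u\|^2\int\frac{\nu(d\mu)}{|z-\mu|^2}.
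$$
Integrate over $\gamma$ and apply (2.2). The same argument applies to the adjoint measure. $\square$

## 3. The basic equation and its solution

For $0<r<d$ let $\gamma_r$ be the positively oriented boundary of $\mathcal O_r$. It consists of two translates of $\sigma$ and of circular arcs, each at most $\pi/2$ times as long as its projection on $\mathbb R$. It is therefore regular.

We call $Y=A+X$ *$r$-admissible* if $X$ is bounded and $(z-Y)^{-1}$ exists and is uniformly bounded for $z\notin\mathcal O_r$. This holds whenever $\|X\|<r$. For bounded $A$ it simply means $\sigma(Y)\subset\mathcal O_r$.

For such $Y$ the resolvent identity gives $\|(z-Y)^{-1}u\|\le C\|(z-A)^{-1}u\|$ outside $\mathcal O_r$. Hence $(z-Y)^{-1}u\to0$ there as $z\to\infty$. The spectral theorem and (2.2) also give
$$
\int_{\gamma_r}\|(z-Y)^{-1}u\|^2|dz|\le C\|u\|^2. \tag{3.1}
$$
By (3.1) and Lemma 2.2, the weak integral
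$$
V(Y)=\frac1{2\pi i}\int_{\gamma_r}V(z)(z-Y)^{-1}dz \tag{3.2}
$$
converges absolutely and defines a bounded operator. It does not change when $r$ is increased.

Other integrals over $\gamma_r$ are understood as limits of integrals over $\gamma_r\cap\{|\operatorname{Re}z|\le N\}$. Cauchy's theorem in the square $|\operatorname{Re}z|,|\operatorname{Im}z|\le N$ gives two rules:
$$
\int_{\gamma_r}F(z)\,dz=0,\qquad \frac1{2\pi i}\int_{\gamma_r}(z-Y)^{-1}u\,dz=u\quad(u\in\mathcal D(A)). \tag{3.3}
$$
The first holds if $F$ is holomorphic near $\overline{\mathcal O_r}$ and tends to zero at infinity in this set. The second follows from $z(z-Y)^{-1}u=u+(z-Y)^{-1}Yu\to u$.

Suppose that $V$ is the Cauchy transform of a measure $K$ of finite variation outside $\mathcal O_d$. Then Fubini's theorem, (3.3) and the identity
$$
\frac{(z-Y)^{-1}}{z-\mu}=\Big[(z-Y)^{-1}-\frac1{z-\mu}\Big](Y-\mu)^{-1}
$$
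yield
$$
V(Y)=\int K(d\mu)(Y-\mu)^{-1}. \tag{3.4}
$$
Thus (3.2) extends the definition used in [1].

**Theorem 3.1.** *Assume Hypothesis 2.1 with*
$$
\mathcal W<\frac{d^2}4,\qquad\text{and put}\qquad r_0=\frac d2-\sqrt{\frac{d^2}4-\mathcal W}.
$$
*Then there is an operator $H=A+X$ with the following properties for every $r\in(r_0,d-r_0)$.*

*(a) $H$ is the unique $r$-admissible solution of the basic equation $Y=A+V(Y)$.*

*(b) For $z\in\mathcal O_r$,*
$$
M(z)=W(z)(H-z), \tag{3.5}
$$
*where $W$ and $W^{-1}$ are holomorphic and uniformly bounded in $\mathcal O_r$.*

*(c) $\|X\|\le C\,\mathcal W/\sqrt{d^2-4\mathcal W}$ with an absolute constant $C$. If $V$ is replaced by $tV$, then $X$ is norm continuous in $t\in[0,1]$.*

*In particular, the spectrum of $M$ in $\mathcal O_{d-r_0}$ equals $\sigma(H)$ and lies within distance $r_0$ of $\sigma$. In this set $M$ and $H$ have the same eigenvectors and Jordan chains.*

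**Remark 3.1.** By Lemma 2.1, the single inequality $\mathcal W(K^-)<d^2/4$ yields all $2^m$ operator roots of [1]. If (1.2) holds, the solution found there satisfies $\|X\|<d/2$, so it coincides with $H$ by (a).

The operator $H$ does not depend on the contour. Indeed, suppose that two sets of data satisfy the theorem, with $d\le d'$, and give the same $V$ near $\sigma$. The solution for $d$ is then a $d'/2$-admissible solution for $d'$.

The theorem is proved in the next section. We shall need a version of the operator Bézout identity (cf. [11]). Write
$$
V[z,\zeta]=\frac{V(z)-V(\zeta)}{z-\zeta}.
$$
If $V$ is bounded and holomorphic in $\mathcal O_\varepsilon(S)$ for some $\varepsilon>0$, Cauchy's estimates give
$$
\|V[z,\zeta]\|\le\frac{C}{1+|z-\zeta|},\qquad z,\zeta\in\overline S. \tag{3.6}
$$

**Lemma 3.1.** *Let $Y$ be $r$-admissible and $r<r'<d$. There is a bounded holomorphic function $W_Y$ in $\mathcal O_{r'}$ such that*
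$$
M(\zeta)=W_Y(\zeta)(Y-\zeta)+D_Y,\qquad D_Y:=V(Y)-(Y-A).
$$

*Proof.* Put
$$
W_Y(\zeta)=I-\frac1{2\pi i}\int_{\gamma_r}V[z,\zeta](z-Y)^{-1}dz .
$$
By (3.6), (2.2) and (3.1), this function is bounded and holomorphic in $\mathcal O_{r'}$. On $\mathcal D(A)$ we have $(z-Y)^{-1}(Y-\zeta)=(z-\zeta)(z-Y)^{-1}-I$. Hence (3.3) gives $W_Y(\zeta)(Y-\zeta)=Y-\zeta-V(Y)+V(\zeta)$. $\square$

## 4. A factorization theorem and the proof of solvability

After rescaling, we may assume in this section that $d=2$.

Cut $\sigma$ at all its gaps of length at least $3$. We call the pieces $\sigma_j$ *clusters*, and put $\alpha_j=\inf\sigma_j$ and $\beta_j=\sup\sigma_j$. Each cluster lies in $\sigma^-$ or in $\sigma^+$. For $\sigma_j\subset\sigma^-$, let $\Omega_j\supset\sigma_j$ be the domain whose boundary consists of the following parts.

1. The upper semicircle with diameter $[\alpha_j-1,\beta_j+1]$. If only one end of this interval is finite, we take the upward vertical ray from that end instead. If neither is finite, this part is absent.
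2. The points $x-i$, $x\in\sigma_j$.
3. At the finite ends, the unit quarter circles centered at $\alpha_j$ and $\beta_j$ that join $\alpha_j-1$ to $\alpha_j-i$ and $\beta_j-i$ to $\beta_j+1$.
4. Three unit arcs under each bounded gap $(b,b')$ of $\sigma_j$. Write
$$
b'-b=4\sin\theta,\qquad \omega=\tfrac12(b+b')-2i\cos\theta,\qquad n_\phi=\sin\phi-i\cos\phi,
$$
so that $0<\theta<\arcsin\frac34$ and $|\omega-b|=|\omega-b'|=2$. The arcs are
$$
b+n_\phi\ \ (0\le\phi\le\theta),\qquad \omega-n_\phi\ \ (|\phi|\le\theta),\qquad b'+n_{-\phi}\ \ (0\le\phi\le\theta). \tag{4.1}
$$
Their outer normals are $n_\phi$, $n_\phi$ and $n_{-\phi}$, respectively.

For $\sigma_j\subset\sigma^+$ take the mirror image of this domain. Put $\Omega=\bigcup_j\Omega_j$ and $\gamma=\partial\Omega$. The domains $\Omega_j$ lie in vertical strips that are at least $1$ apart.

**Lemma 4.1.** *The contour $\gamma$ is regular, and $\mathcal O_1(\sigma_j)\subset\Omega_j$. If $\sigma_j\subset\sigma^\pm$, then $\operatorname{dist}(\Omega_j,\Sigma^\pm)\ge1$.*

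*Proof.* Parts 2 and 4 form a graph on which $|dz|\le(4/\sqrt7)\,dx$. Hence the curves $\partial\Omega_j$ are uniformly regular, and each is at most $\pi$ times as long as its strip is wide. This proves that $\gamma$ is regular.

Every point of $\partial\Omega_j$ is at distance at least $1$ from $\sigma_j$. For the middle arc in (4.1) this follows from $\operatorname{dist}(\omega,\sigma_j)=2$, and for the other parts it is evident. Thus $\mathcal O_1(\sigma_j)\subset\Omega_j$.

Now let $\sigma_j\subset\sigma^-$, $z\in\Omega_j$ and $\mu\in\Sigma^-$. If $\operatorname{Im}z>0$, replacing $z$ by $\operatorname{Re}z$ decreases $|z-\mu|$, so we may assume $\operatorname{Im}z\le0$. If $\operatorname{dist}(z,\sigma_j)\le1$, then $|z-\mu|\ge1$. Otherwise $z$ lies in one of the triangles with vertices $b,b',\omega$, and $|z-\omega|\ge1$. The affine function $w\mapsto|w-\mu|^2-|w-\omega|^2$ is nonnegative at the three vertices. It is therefore nonnegative at $z$. $\square$

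Let $E^2(\Omega_j)$ be the Smirnov space. It consists of the holomorphic $f$ for which $(f\circ\varphi)\sqrt{\varphi'}\in H^2$, where $\varphi$ maps the unit disc conformally onto $\Omega_j$. Put
$$
\mathcal E=\bigoplus_jE^2(\Omega_j),\qquad \|f\|^2=\int_\gamma|f|^2|dz| .
$$
After a Möbius transformation each $\Omega_j$ is a bounded chord-arc domain. Hence Cauchy's formula holds in $E^2(\Omega_j)$, and the rational functions that vanish at infinity and have no poles in $\overline{\Omega_j}$ are dense in it [13, Ch. 10], [14, Ch. 7]. By (2.2),
$$
|f(\zeta)|^2\le C\|f\|^2/\operatorname{dist}(\zeta,\gamma),\qquad\zeta\in\Omega . \tag{4.2}
$$
Consequently the difference quotient
$$
(R_\zeta f)(z)=\frac{f(z)-f(\zeta)}{z-\zeta},\qquad z\in\Omega,
$$
is a bounded operator in $\mathcal E$. The following estimate is proved in the Appendix.

**Lemma 4.2.** *Let $\kappa=\pi-3$. For all $a\in\sigma$ and $f\in\mathcal E$,*
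$$
\|R_af\|^2+\kappa|f(a)|^2\le\|f\|^2 .
$$

We regard $\mathfrak E=\mathcal E\otimes\mathcal H_1$ as a space of holomorphic $\mathcal H_1$-valued functions in $\Omega$.

**Lemma 4.3.** *Every $f\in\mathfrak E$ has a unique representation*
$$
f(z)=(z-A)g(z)+c,\qquad z\in\Omega,
$$
*with $g\in\mathfrak E$, $g(z)\in\mathcal D(A)$ and $c\in\mathcal H_1$. Moreover, $\|g\|^2+\kappa\|c\|^2\le\|f\|^2$.*

*Proof.* Realize $A$ as multiplication by a function $a(\xi)\in\sigma$ in a space $L_2(\Xi)$. Then $\mathfrak E=L_2(\Xi;\mathcal E)$. Put $g_\xi=R_{a(\xi)}f_\xi$ and $c_\xi=f_\xi(a(\xi))$, and integrate the inequality of Lemma 4.2 over $\xi$.

Conversely, take any representation. For almost every $\xi$, the identity $f_\xi(z)=(z-a(\xi))g_\xi(z)+c_\xi$ holds on a countable dense set of $z$, and so throughout $\Omega$. Setting $z=a(\xi)$ proves uniqueness. $\square$

The next theorem does not require $V$ to be a Cauchy transform.

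**Theorem 4.1.** *Let $V$ be a bounded holomorphic operator function in $\mathcal O_\varepsilon(\Omega)$ for some $\varepsilon>0$. Suppose that*
$$
\sup_{z\in\Omega}\|V(z)\|\le q<1,\qquad V(\cdot)u\in\mathfrak E,\quad \|V(\cdot)u\|_{\mathfrak E}\le c_V\|u\|\quad(u\in\mathcal H_1).
$$
*Then there is an operator $Z=A+X$, $r$-admissible for every $r>q$, such that*
$$
\|X\|\le\frac{c_V}{\sqrt{\kappa(1-q^2)}},\qquad M(z):=A-z+V(z)=(Z-z)\widetilde W(z)\quad(z\in\Omega).
$$
*The functions $\widetilde W^{\pm1}$ are bounded and holomorphic in $\Omega$ and preserve $\mathcal D(A)$. If $V$ is replaced by $tV$, then $X$ is norm continuous in $t\in[0,1]$.*

*Proof.* **Step 1: division by $L(z)=-M(z)$.** Write $g=Rf$ and $c=Jf$ in Lemma 4.3. The equation
$$
f=Lg+c
$$
is equivalent to $g=R(f+Vg)$, $c=J(f+Vg)$. Since $\|RV\|\le q$, it has a unique solution, which we denote by $g=Tf$, $c=\Pi f$. Furthermore,
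$$
\|g\|^2+\kappa\|c\|^2\le(\|f\|+q\|g\|)^2\le\frac{\|f\|^2}{1-q^2}+\|g\|^2 .
$$
Thus $\|\Pi\|^2\le1/(\kappa(1-q^2))$. If $V$ is replaced by $tV$, the operators $T$ and $\Pi$ are norm continuous in $t\in[0,1]$. The same is then true of $X$, $U(\zeta)$ and $\widetilde W(\zeta)$ below.

Define
$$
Xu=\Pi(Vu),\qquad g_u=T(Vu),\qquad U(z)u=u+g_u(z),\qquad Z=A+X .
$$
The bound for $X$ follows. The relation $Vu=Lg_u+Xu$ gives
$$
L(z)U(z)u=(z-Z)u,\qquad u\in\mathcal D(A),\ z\in\Omega. \tag{4.3}
$$

**Step 2: invertibility of $U(\zeta)$.** Fix $\zeta\in\Omega$ and $u\in\mathcal D(A)$, and put $w=U(\zeta)u$. Subtract from (4.3) its value at $\zeta$ and divide by $z-\zeta$. The result is
$$
V[\cdot,\zeta]w=L\,R_\zeta g_u+(w-u).
$$
At $z=\zeta$ this holds because $A$ is closed. By uniqueness, $\Pi(V[\cdot,\zeta]w)=w-u$. Hence the operator
$$
\widetilde W(\zeta)v:=v-\Pi(V[\cdot,\zeta]v)
$$
satisfies $\widetilde W(\zeta)U(\zeta)=I$. It is bounded uniformly in $\zeta\in\Omega$, by (3.6) and (2.2).

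The idempotent $U(\zeta)\widetilde W(\zeta)$ is norm continuous in $t$ and equals $I$ at $t=0$. It therefore equals $I$ for all $t$, so $\widetilde W=U^{-1}$. Since $U(\zeta)-I$ maps $\mathcal H_1$ into $\mathcal D(A)$, both operators preserve $\mathcal D(A)$. Now (4.3) is the required factorization.

Fix $r\in(q,1)$. On $\Omega\setminus\mathcal O_r$ we have $\|M^{-1}\|\le1/(r-q)$, so $U=I+M^{-1}(X-V)$ is bounded there. On $\mathcal O_r$ it is bounded by (4.2).

**Step 3: the resolvent of $Z$.** On $\Omega\setminus\mathcal O_r$ the resolvent $(Z-\zeta)^{-1}=\widetilde W(\zeta)M(\zeta)^{-1}$ is uniformly bounded. Every point of $\gamma$ is a limit of points of this set. So, for some $\delta>0$, the resolvent exists and is uniformly bounded in $\mathcal O_\delta(\gamma)$.

Finally, let $\operatorname{dist}(\zeta,\Omega)\ge\delta$. Dividing (4.3) by $z-\zeta$ gives
$$
\frac{(Z-\zeta)u}{z-\zeta}=-L(z)\frac{U(z)u}{z-\zeta}+u,
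\qquad\text{that is,}\qquad
u=\Pi\Big(\frac{(Z-\zeta)u}{z-\zeta}\Big).
$$
By (2.2), $\|u\|\le C\|(Z-\zeta)u\|$, uniformly in such $\zeta$ and in $t$. At $t=0$ the operator $Z-\zeta=A-\zeta$ is invertible. By the method of continuity it is invertible at $t=1$, with the same bound. Hence $Z$ is $r$-admissible. $\square$

*Proof of Theorem 3.1.* We have $d=2$ and $q:=\mathcal W<1$. Extend $V$ by putting $V=V^\pm$ in $\mathcal O_{1/3}(\Omega_j)$ when $\sigma_j\subset\sigma^\pm$. Lemma 4.1 and (2.1) give $\|V\|\le q$ in $\Omega$.

Each matrix element of $V$ belongs to $E^2(\Omega_j)$, being an integral of the bounded family $(z-\mu)^{-1}\in E^2(\Omega_j)$ against a finite measure. Lemma 2.2 then shows that $Vu\in\mathfrak E$, with $c_V=C\mathcal W$. So Theorem 4.1 applies to $V$.

It applies equally to $V(\bar z)^*$, which satisfies Hypothesis 2.1 with the signs interchanged. Take adjoints in the factorization for this second function and put $H=Z^*$. We obtain (c), the admissibility of $H$ for $r>q$, and (3.5) in $\mathcal O_1$ with $W^{\pm1}$ bounded and holomorphic.

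Let $\rho=\operatorname{dist}(z,\sigma)$. For $r_0<\rho<2-r_0$,
$$
\|V(z)\|\,\|(A-z)^{-1}\|\le\frac{\mathcal W}{\rho(2-\rho)}<1 .
$$
So $M^{-1}$ is uniformly bounded when $\rho$ stays in a compact subinterval of $(r_0,2-r_0)$. The identity $(H-z)^{-1}=M^{-1}W$ now shows that $H$ is $r$-admissible for all $r>r_0$. With $X=H-A$, the identities
$$
W=I+(V-X)(H-z)^{-1},\qquad W^{-1}=I+(X-V)M^{-1}
$$
extend $W^{\pm1}$ boundedly to $\mathcal O_r$ for all $r<2-r_0$. This proves (b).

To prove (a), fix $r_0<r<r'<2-r_0$. By (3.5) and Lemma 3.1,
$$
D_H(H-z)^{-1}=W(z)-W_H(z),\qquad z\in\mathcal O_{r'}\setminus\mathcal O_r .
$$
The left side thus extends to a bounded entire function that vanishes at $i\infty$. By Liouville's theorem $D_H=0$, so $H$ solves the basic equation.

If $Y$ is any $r$-admissible solution, then $D_Y=0$. On the same set we get
$$
(H-Y)(Y-z)^{-1}=W(z)^{-1}W_Y(z)-I ,
$$
and Liouville's theorem gives $Y=H$. $\square$

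## 5. Disjoint spectra: the Riccati equation

The next statement admits a normal entry $A_0$, so it also applies to the complexly deformed matrices of [4].

**Theorem 5.1.** *Let $A_1$ be self-adjoint. Let $A_0$ be self-adjoint, or normal with spectrum in $\{\operatorname{Im}z\le0\}$ or in $\{\operatorname{Im}z\ge0\}$. Suppose that*
$$
\|B_{01}\|\,\|B_{10}\|<\frac{d^2}4,\qquad d=\operatorname{dist}(\sigma(A_0),\sigma(A_1)).
$$
*Then there is a bounded $Q:\mathcal H_1\to\mathcal H_0$ that maps $\mathcal D(A_1)$ into $\mathcal D(A_0)$ and satisfies*
$$
QA_1-A_0Q+QB_{10}Q=B_{01}\quad\text{on }\mathcal D(A_1). \tag{5.1}
$$

*Proof.* By the Cauchy–Schwarz inequality, the weak variation of $B_{10}E_0(\cdot)B_{01}$ is at most $\|B_{01}\|\|B_{10}\|$. Let $H=A+X$ be given by Theorem 3.1, and put
$$
Q=\frac1{2\pi i}\int_{\gamma_{d/2}}(z-A_0)^{-1}B_{01}(z-H)^{-1}dz .
$$
This weak integral defines a bounded operator, by (3.1) and the analogous estimate for the adjoint resolvent of $A_0$. Clearly $B_{10}Q=V(H)=X$.

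For $u\in\mathcal D(A)$ and $v\in\mathcal D(A_0^*)$, the rules (3.3) give
$$
\langle QHu,v\rangle-\langle Qu,A_0^*v\rangle
=\frac1{2\pi i}\int_{\gamma_{d/2}}\big\langle B_{01}(z-H)^{-1}u-(z-A_0)^{-1}B_{01}u,\,v\big\rangle dz=\langle B_{01}u,v\rangle .
$$
Hence $Qu\in\mathcal D(A_0)$ and $QH-A_0Q=B_{01}$ on $\mathcal D(A)$. This is (5.1). $\square$

S. Albeverio, A. K. Motovilov and A. A. Shkalikov [7] proved the following for $\|B_{01}\|<d/\pi$, and left the range $d/\pi\le\|B_{01}\|<d/2$ as an open problem. A different approach to such problems is suggested in [15].

**Corollary 5.1.** *Let $A_0$ and $A_1$ be self-adjoint, with spectra at distance $d$. If $B_{10}=-B_{01}^*$ and $\|B_{01}\|<d/2$, then $\mathbf H$ is similar to a self-adjoint operator.*

*Proof.* By [7, Theorem 5.2], the conclusion holds if (5.1) has a solution with $\|Q\|<1$.

Write $R_0=(A_0-z)^{-1}$. Equation (5.1) reads $R_0Q(H-z)=Q+R_0B_{01}$. Multiplying by $B_{10}$ gives $W(z)=I-B_{10}R_0Q$. Multiplying instead by $Q^*$ then gives
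$$
I-Q^*Q=W(\bar z)^*-Q^*R_0Q(H-z).
$$
Since $M(z)=M(\bar z)^*=(H^*-z)W(\bar z)^*$, we obtain on $\gamma_{d/2}$
$$
(I-Q^*Q)M(z)^{-1}=(H^*-z)^{-1}-Q^*R_0QW(z)^{-1}. \tag{5.2}
$$
On this contour, $M^{-1}-(A-z)^{-1}$ has the form $(A-z)^{-1}F(z)(A-z)^{-1}$ with $F$ bounded. By (3.1) and (3.3), the weak integral $S=-\frac1{2\pi i}\int M^{-1}dz$, taken on $\mathcal D(A)$, is therefore a bounded operator.

Integrating matrix elements of (5.2) by (3.3) gives $(I-Q^*Q)S=I$. So the self-adjoint operator $I-Q^*Q$ is invertible, and $\|Q\|\ne1$.

Now multiply both couplings by $t\in[0,1]$. By Theorem 3.1(c) and (3.1), $Q$ is norm continuous in $t$, and it vanishes at $t=0$. Hence $\|Q\|<1$. $\square$

## 6. Basis properties of the root subspaces

Assume the conditions of Theorem 3.1. Suppose that $\sigma$ is covered by compact intervals $[a_n,b_n]$, each meeting $\sigma$, whose mutual distances are at least $2\rho$ with $\rho>r_0$. Fix $r$ with $r_0<r<\min\{\rho,d/2\}$. Let $\mathsf P_n$ and $\mathsf Q_n$ be the Riesz projections of $A$ and $H$ for the parts of their spectra in $\mathcal O_r([a_n,b_n])$.

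**Theorem 6.1.** *(a) The subspaces $\mathsf Q_n\mathcal H_1$ form an unconditional basis of $\mathcal H_1$, and $\dim\mathsf Q_n\mathcal H_1=\dim\mathsf P_n\mathcal H_1$.*

*(b) Suppose in addition that $V$ is the Cauchy transform of a measure $K$ outside $\mathcal O_d$ whose variation is finite, however large. Then*
$$
\sum_n\|\mathsf Q_n-\mathsf P_n\|^2<\infty .
$$

In particular, suppose that $\sigma$ consists of simple eigenvalues at least $2\rho$ apart. Then the normalized eigenvectors of $M$ for its eigenvalues in $\mathcal O_r$ form a Riesz basis, and in case (b) a Bari basis.

In [1, Theorem 7.8], quadratic closeness requires (1.2), a power decay of $\|K'(\mu)\|$, and gaps that grow so fast that their inverse squares are summable. The proof of (a) follows the argument of A. K. Motovilov and A. A. Shkalikov [15], with admissibility in place of their assumption $\|X\|<\rho$.

*Proof.* (a) The difference $\mathsf Q_n-\mathsf P_n$ is the integral of
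$$
G(z)=\frac1{2\pi i}(z-A)^{-1}X(z-H)^{-1}
$$
over the corresponding part of $\gamma_r$. By (3.1),
$$
\sum_n|\langle(\mathsf Q_n-\mathsf P_n)u,v\rangle|\le C\|u\|\|v\|.
$$
By (3.3), $\sum_n\langle\mathsf Q_nu,v\rangle=\langle u,v\rangle$ for $u\in\mathcal D(A)$.

Thus the system $\{\mathsf Q_n\}$ is complete, $\mathsf Q_n\mathsf Q_k=\delta_{nk}\mathsf Q_n$, and $\sum_n|\langle\mathsf Q_nu,u\rangle|<\infty$ for all $u$. These three properties characterize unconditional bases of subspaces [15, Theorem A]. The dimensions agree because $\mathsf Q_n$ is norm continuous in $t$ when $V$ is replaced by $tV$.

(b) For $z,\mu\notin\mathcal O_r$, admissibility and the resolvent identity give
$$
\|(H-\mu)^{-1}(H-z)^{-1}\|\le\frac{C}{1+|z-\mu|}.
$$
Let $x\in\mathbb R\setminus\mathcal O_r$, and let $D(x)$ be the integral of $G$ upward along the line $\operatorname{Re}z=x$. By (3.4) and Hölder's inequality with exponents $3/2$ and $3$,
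$$
\|D(x)\|\le C\int\|K(d\mu)\|\int_{\mathbb R}\frac{dy}{(1+|y|)(1+|x+iy-\mu|)}
\le C\int\frac{\|K(d\mu)\|}{(1+|x-\operatorname{Re}\mu|)^{2/3}} .
$$
We have $\mathsf Q_n-\mathsf P_n=D(b_n+r)-D(a_n-r)$. Each of the sequences $b_n+r$ and $a_n-r$ is uniformly separated. Since $4/3>1$, Minkowski's inequality in $\ell_2$ gives $\sum_n\|\mathsf Q_n-\mathsf P_n\|^2\le C\,\mathcal V(K)^2$. $\square$

## 7. Examples

**A ladder of resonances.** Let $A_0$ be multiplication by $\mu$ in $L_2(\mathbb R)$. Let $A_1e_n=ne_n$ in $\ell_2(\mathbb Z)$, and put
$$
(B_{01}u)(\mu)=b_u(\mu)=\varepsilon\sum_nu_ne^{-(\mu-n)^2},\qquad B_{10}=B_{01}^*.
$$
Then $\langle K'(\mu)u,v\rangle=b_u(\mu)\overline{b_v(\bar\mu)}$, and
$$
\|K'(x+iy)\|=\varepsilon^2e^{2y^2}\sum_ne^{-2(x-n)^2}\ge\varepsilon^2e^{-1/2}.
$$
The variation is infinite on every contour, so (1.2) fails for every $\varepsilon>0$.

On the other hand, $\sum_ne^{-(x-n)^2}\le1+\sqrt\pi$. The Cauchy–Schwarz inequality gives
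$$
\int_{\mathbb R}|b_u(x\pm id)|^2dx\le\varepsilon^2e^{2d^2}\sqrt\pi(1+\sqrt\pi)\|u\|^2 .
$$
On the contour $\mathbb R-id$ with $d^2=1/2$ we get $\mathcal W\le5e\,\varepsilon^2$. This is less than $d^2/4$ for $\varepsilon\le0.09$, and Theorems 3.1 and 6.1(a) apply.

Since $M(z+1)$ is unitarily equivalent to $M(z)$, the spectrum of $H$ is a ladder $z_0+\mathbb Z$. The corresponding normalized eigenvectors form a Riesz basis.

**Loss of solvability.** Let $\mathcal H_0=\mathcal H_1=\mathbb C^2$, $A_1=0$, $A_0=dI$ and $B_{01}=I$. Let $B_{10}=-\frac{d^2}4I+\varepsilon N$, where $N$ is the nilpotent Jordan block and $\varepsilon>0$. Then $\mathcal W=\|B_{01}\|\|B_{10}\|\le d^2/4+\varepsilon$.

The basic equation $Y=B_{10}(Y-d)^{-1}$ implies $(Y-d/2)^2=\varepsilon N$. So does (5.1), with $Y=B_{10}Q$. Since $N$ has no square root, neither equation has a solution. The constant $1/4$ in Theorems 3.1 and 5.1 is therefore optimal.

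**A self-adjoint borderline case.** Keep $A_0$ from the first example. Let $\mathcal H_1=\mathbb C$, $A_1=0$ and $K'(\mu)=kd/(\pi(\mu^2+d^2))$ with $k>0$. The continuation from the upper half-plane is $V(z)=k/(z+id)$. Hypothesis 2.1 holds with a point mass at $-id$ and $\mathcal W=k$.

For $k\ge d^2/4$ both zeros of $M$, counted with multiplicity, have modulus $\sqrt k$. No disc $\mathcal O_r$ contains exactly one of them, so the conclusion of Theorem 3.1 fails although $\mathbf H$ is self-adjoint.

The measure in this example is a residue. We do not claim that $1/4$ is optimal if $\mathbf H$ is self-adjoint and only the contour measures of Lemma 2.1 are allowed.

## Appendix. The estimate for the difference quotient

Here we prove Lemma 4.2.

**Step 1: reduction to compact $\sigma$.** By density and (4.2), it suffices to consider $f$ that vanishes on all but finitely many $\Omega_j$ and is, on each remaining one, a rational function of the kind described in Section 4. Then $f$ and $g=R_af$ are holomorphic near $\overline\Omega$ and are $O(1/|z|)$.

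Let $\Omega^{(N)}\subset\Omega$ be the set constructed from $\sigma\cap[-N,N]$. The boundaries of these sets are uniformly regular, and their arc length measures converge vaguely to that of $\gamma$. The part $|z|>\rho$ contributes $O(1/\rho)$ to the squared norms of $f$ and $g$, uniformly in $N$. Hence these norms converge to the norms over $\gamma$.

We may thus assume that $\sigma$ is compact. After a translation and a reflection, $a=0\in\sigma_j\subset\sigma^-$. Write $\alpha_j=-x_-$ and $\beta_j=x_+$.

**Step 2: completing the square.** We have $f=zg+c$ with $c=f(0)$. Let $n$ be the outer unit normal. By Cauchy's theorem,
$$
\int_{\partial\Omega_j}ng\,|dz|=-i\int_{\partial\Omega_j}g\,dz=0 .
$$
On $\partial\Omega_j$ we have $|z|\ge1$, and
$$
|f|^2-|g|^2-2\operatorname{Re}(\bar cng)=(|z|^2-1)|g|^2+2\operatorname{Re}\big(\bar c(z-n)g\big)+|c|^2\ge k(z)|c|^2,
$$
where
$$
k(z)=1-\frac{|z-n|^2}{|z|^2-1}=\frac{2(\operatorname{Re}(\bar zn)-1)}{|z|^2-1}.
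$$
At points with $|z|=1$ the unit disc touches the boundary from inside, so $n=z$. There we put $k=1$.

On the other components $|z|\ge2$ and $|f|^2-|g|^2\ge-|c|^2/(|z|^2-1)$. It remains to show that
$$
\Lambda:=\int_{\partial\Omega_j}k\,|dz|-\int_{\gamma\setminus\partial\Omega_j}\frac{|dz|}{|z|^2-1}\ \ge\ \pi-3 .
$$

**Step 3: the semicircle of $\Omega_j$.** Parametrize a semicircle with real end points $u,v$, $|u|,|v|>1$, by the angle $\phi$. Then $|z|^2-1$ is an affine function of $\cos\phi$, and
$$
\int_0^\pi\frac{d\phi}{|z|^2-1}=\frac{\pi}{\sqrt{(u^2-1)(v^2-1)}}. \tag{A.1}
$$
The semicircle of $\Omega_j$ has center $(x_+-x_-)/2$ and radius $R=1+(x_++x_-)/2$. On it, direct calculation gives $kR=1+x_-x_+/(|z|^2-1)$. Its contribution to $\Lambda$ is therefore
$$
\pi+\pi\sqrt{\frac{x_-x_+}{(x_-+2)(x_++2)}}, \tag{A.2}
$$
which is also correct when $x_-x_+=0$.

In Steps 4 and 5 we estimate the rest of $\gamma$ in the half-plane $\operatorname{Re}z\ge0$, and write $x=x_+$. The left half-plane is treated symmetrically.

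**Step 4: the lower boundary of $\Omega_j$.** At almost every point $s-i$ with $s\in\sigma_j$ we have $n=-i$ and $k=0$. The quarter circle centered at $x$ contributes
$$
\int_0^{\pi/2}\frac{2\sin\phi}{x+2\sin\phi}\,d\phi\ge\frac2{x+2}. \tag{A.3}
$$

Consider a gap $(b,b')\subset[0,x]$. Put
$$
\ell=b'-b=4\sin\theta<3,\qquad p=\frac{b+b'}2,\qquad w=\frac{\ell}{2p}\le1 .
$$
On the middle arc in (4.1),
$$
k=-\frac{\tau}{bb'+\tau},\qquad \tau=4-2p\sin\phi-4\cos\theta\cos\phi,\qquad bb'+\tau=|z|^2-1 .
$$
The mean of $\tau$ over $|\phi|\le\theta$ is at most $4\sin^2\theta=\ell^2/4$. The function $-\tau/(bb'+\tau)$ is convex and nonincreasing for $\tau>-bb'$, and $bb'+\ell^2/4=p^2$. By Jensen's inequality, this arc contributes at least $-2\theta w^2$.

On the two outer arcs put $s=\sin\phi\le\ell/4$. The two values of $k$ add up to
$$
\frac{2s}{b+2s}-\frac{2s}{b'-2s}=\frac{2s(\ell-4s)}{(b+2s)(b'-2s)}\ge\frac{2s(\ell-4s)}{p^2}.
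$$
Since $d\phi\ge ds$, these arcs contribute at least $\ell^3/(48p^2)=\ell w^2/12$.

Convexity of $\arcsin$ and the inequality $\arcsin\frac34<\frac78$ give $2\theta\le7\ell/12$. So the whole gap contributes at least $-\ell w^2/2$. Next,
$$
w^2(b+1)(b'+1)=\frac{\ell^2}4(1-w^2)+\ell w+w^2\le\frac94+3w-\frac54w^2\le4 .
$$
Consequently $\ell w^2/2\le\frac2{b+1}-\frac2{b'+1}$. The gaps are disjoint, so together they contribute at least
$$
-\frac{2x}{x+1}. \tag{A.4}
$$

**Step 5: the other components.** Let $\alpha_*\ge x+3$ be the left end of the first cluster to the right of $\sigma_j$, if there is one. Let $\alpha,\beta$ be the ends of any cluster on the right. Let $\alpha'\ge\beta+3$ be the left end of the next one, with $\alpha'=\infty$ for the last cluster. We estimate $\int|dz|/(|z|^2-1)$ in four parts.

*Semicircles.* Put $u=\alpha-1\ge2$ and $v=\beta+1$. Then
$$
\sqrt{u^2-1}\ge\frac{\sqrt3}2u,\qquad \frac{v-u}{v+1-u}\le\frac{v-1}v\le\sqrt{\frac{v-1}{v+1}} .
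$$
By (A.1), the integral over the semicircle is
$$
\frac{\pi(v-u)}{2\sqrt{(u^2-1)(v^2-1)}}\le\frac\pi{\sqrt3}\Big(\frac1u-\frac1{v+1}\Big)\le\frac\pi{\sqrt3}\Big(\frac1{\alpha-1}-\frac1{\alpha'-1}\Big).
$$

*Graphs over $[\alpha,\beta]$.* Here $|z|^2-1\ge\frac89(\operatorname{Re}z)^2$ and $|dz|\le\frac4{\sqrt7}\,d\operatorname{Re}z$. Since $\frac98\cdot\frac4{\sqrt7}<\frac74$, the integral is at most $\frac74(\frac1\alpha-\frac1\beta)$.

*Quarter circles centered at $\beta$ and $\alpha'$.* On the first, $|z|^2-1\ge\beta^2\ge\frac12\beta(\beta+3)$. On the second, $|z|^2-1\ge\alpha'(\alpha'-2)\ge\beta(\beta+3)$. Together they give at most
$$
\frac{3\pi}{2\beta(\beta+3)}\le\frac74\Big(\frac1\beta-\frac1{\alpha'}\Big).
$$

*The quarter circle to the left of $\alpha_*$.* Here $|z|^2-1=\alpha_*(\alpha_*-2\cos\phi)$ with $0\le\phi\le\pi/2$. For $\alpha_*\ge3$ we have $(1+\cos\phi)(\alpha_*-2\cos\phi)\ge\alpha_*-1$. So the integral is at most $(1+\pi/2)/(\alpha_*(\alpha_*-1))$.

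The first three estimates telescope. The total over all clusters on the right is at most
$$
\frac{\pi}{\sqrt3(\alpha_*-1)}+\frac7{4\alpha_*}+\frac{1+\pi/2}{\alpha_*(\alpha_*-1)}
=\frac1{\alpha_*-1}\Big(\frac\pi{\sqrt3}+\frac74+\frac{\pi/2-3/4}{\alpha_*}\Big)\le\frac4{x+2}, \tag{A.5}
$$
because the last bracket is less than $3.84$.

**Step 6: summation.** By (A.3)–(A.5), the two sides contribute at least $-h(x_+)$ and $-h(x_-)$, where
$$
h(s)=\frac{2s}{s+1}+\frac2{s+2}\le\min\Big\{2,\ \frac{4s+2}{s+2}\Big\}\qquad(s\ge0).
$$
Let $s=\min\{x_-,x_+\}$. Then (A.2) is at least $\pi+\pi s/(s+2)$. Therefore
$$
\Lambda\ge\pi+\frac{\pi s}{s+2}-2-\frac{4s+2}{s+2}=\pi-2-\frac{(4-\pi)s+2}{s+2}\ge\pi-3 .\qquad\square
$$
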